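\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Hilbert modular surfaces with $p_g=0$]{Hilbert modular surfaces with $p_g=0$ and $K^2=6$}
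\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Hilbert modular surface with $p_g=0$, over any real quadratic field and of any level, has $K^2\le 6$, and that exactly two surfaces reach the bound. Both are minimal of general type. Their fundamental groups are $\Z_{29}$ and $\SL_2(\F_3)\times\Z_5$, and each contains exactly two rational curves.

The same method gives a surface with $p_g=0$, $K^2=5$ and $\pi_1=\Z_{22}$. It also gives explicit simply connected surfaces of general type with $p_g=0$ and $K^2=1,2,3$, one of which is therefore a numerical Campedelli surface.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about minimal surfaces of general type with $p_g=0$ is which fundamental groups occur for each value of $K^2$ (cf.\ \cite{BCP}). For $K^2=2$ the algebraic fundamental group has order at most 9, and Mendes Lopes and Pardini \cite{MP} found all the surfaces in which this order is reached. For larger $K^2$ the question is open. Here we solve it, for $K^2\ge 6$, within the class of Hilbert modular surfaces.

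By a Hilbert modular surface we mean the minimal resolution $Y$ of the compactified quotient of $\HH^2$ by any subgroup of finite index of a Hilbert modular group (cf.\ \S2). When $p_g(Y)=0$, the number $24-3K_Y^2$ is a sum of positive contributions of the cusps and of the elliptic points. If $K^2_Y\ge 6$, very few configurations are possible, and Serre's solution of the congruence subgroup problem \cite{Se} lets us recover the group from the configuration.

The outcome (Theorem~\ref{main}) is that $K_Y^2\le 6$, with equality for exactly two surfaces, both associated with $\Q(\sqrt5)$. They are minimal of general type, with fundamental groups $\Z_{29}$ and $\SL_2(\F_3)\times \Z_5$. Their canonical class is ample, and their only rational curves are the two nodal curves that resolve the cusps (Theorem~\ref{curves}). A surface associated with $\Q(\sqrt3)$ has $K^2=5$ and $\pi_1=\Z_{22}$ (Proposition~\ref{five}). To our knowledge these three groups are new for the respective values of $K^2$.

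Dividing by Atkin--Lehner involutions, we also obtain simply connected surfaces of general type with $p_g=0$ and $K^2=3,2,1$ (Theorem~\ref{simply}). For instance, a simply connected numerical Campedelli surface is given by the Fricke extension of $\Ga_0(5+\sqrt2)$.

Surfaces with these last invariants are not new: see \cite{Ba,LP,PPS}. What is new is their modular description. The use of an involution with four fixed points that inverts an odd cyclic fundamental group is due to Barlow \cite{Ba}, and quotients of fake quadrics are used in \cite{Sz}. The Chern numbers of the surfaces of level $\Ga_0(\fn)$ that occur below lie in the range computed by Assaf et al.\ \cite{ABB}, and we claim no novelty for them. Surfaces with $p_g=0$, $K^2=6$ and finite fundamental group are constructed in \cite{BCGP}. The recent preprints \cite{T1,T2} give simply connected surfaces with $K^2=5,6$ and surfaces with $K^2=8$ and finite fundamental group.

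Our results fall well short of the main problems in the subject. They do not classify numerical Campedelli surfaces with small fundamental group. On the existence of simply connected surfaces with $p_g=0$ and $K^2=7,8$, they show only that no such surface is a Hilbert modular surface in the above sense.

Section 2 collects the facts that we need. Section 3 contains the statement of the classification and the description of the surfaces. Rational curves and simply connected quotients are treated in \S4, and the classification is proved in \S5.

\medskip
\noindent{\bf Notation} All varieties are complex. We write $e$ for the topological Euler number, $\HH$ for the upper half plane and $\Z_n$ for the cyclic group of order $n$. The ring of integers of a real quadratic field $F$ is $\OO$, and $N\fa$ is the norm of an ideal $\fa$. For $b\in F$ we set $\tau_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. The kernel of $\SL_2(\OO)\to\SL_2(\OO/\fa)$ is $\Ga(\fa)$.

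\section{Set-up and preliminaries}

The group $\PGL_2^+(F)$ of matrices with totally positive determinant, modulo scalars, acts on $\HH^2$ through the two real embeddings of $F$. A {\em Hilbert modular group} is the image in $\PGL_2^+(F)$ of the group of automorphisms of $\OO\oplus\fb$ with totally positive determinant, where $\fb$ is a fractional ideal. Let $\Ga$ be a subgroup of finite index of such a group. We denote by $Y=Y_\Ga$ the minimal resolution of the Baily--Borel compactification of $\Ga\backslash\HH^2$. The facts recalled in this section up to Proposition~\ref{chern} can be found in \cite{Hi} and \cite[Chapters I, II, IV]{vdG}.

Move a cusp of $\Ga$ to $\infty$. Its stabilizer is then an extension of an infinite cyclic group $V$ of totally positive units by the group of translations by a lattice $M\subset F$ with $VM=M$. We say that the cusp has {\em type} $(M,V)$.

The cusp is resolved by a cycle of rational curves, described by integers $(b_1,\dots,b_\ell)$ that are all $\ge 2$ and not all equal to 2. If $\ell\ge2$, the curves are smooth with self-intersections $-b_i$. If $\ell=1$, the curve has one node and self-intersection $2-b_1$. In both cases the $i$-th curve has canonical degree $b_i-2$. The cycle does not change if $M$ is multiplied by a totally positive number. A generator $\eta$ of $V$ satisfies
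\begin{equation}\label{trace}
\tr\eta=b_1\ \text{ if }\ell=1,\qquad \tr\eta=b_1b_2-2\ \text{ if }\ell=2 .
\end{equation}

We denote by $v(\Ga)$ the orbifold Euler number of $\Ga\backslash\HH^2$. It is multiplicative with respect to the index, and $v(\PSL_2(\OO))=2\zeta_F(-1)$. We need the following values, where $\epsi=(1+\sqrt5)/2$:
\[
\begin{array}{c|c|c|c|c}
F & 2\zeta_F(-1) & M & \text{generator of }V&\text{cycle}\\ \hline
\Q(\sqrt5)&1/15&\OO&\epsi^2&(3)\\
\Q(\sqrt2)&1/6&\OO&3+2\sqrt2&(4,2)\\
\Q(\sqrt3)&1/3&\OO&2+\sqrt3&(4)\\
 & &(1+\sqrt3)\OO&2+\sqrt3&(3,2)
\end{array}
\]
All three fields have class number 1, and the first two have narrow class number 1. For these two, every Hilbert modular group is conjugate to $\PSL_2(\OO)$, which has a single cusp, of the type shown.

The remaining singularities are cyclic quotient singularities, called elliptic points. For such a point $P$, let $n_P$ be the order of the stabilizer, $\ell_P$ the number of exceptional curves and $k_P$ the discrepancy divisor, so that $k_P^2\le0$.

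\begin{prop}\label{chern}
One has $q(Y)=0$ and
\begin{align*}
e(Y)&=v(\Ga)+\sum_{\rm cusps}\ell+\sum_P\Big(\ell_P+1-\frac1{n_P}\Big),\\
K_Y^2&=2v(\Ga)-\sum_{\rm cusps}\sum_i(b_i-2)+\sum_Pk_P^2 .
\end{align*}
If $\Ga$ is torsion free and $D$ is the sum of the cusp cycles, then $L:=K_Y+D$ is nef, it has degree $0$ on the components of $D$, and $L^2=2v(\Ga)$. Moreover $\Omega^1_Y(\log D)=L_1\oplus L_2$, where the line bundle $L_i$ is locally spanned by $dz_i$.
\end{prop}

We use Serre's theorem only for fields of class number 1. In that case every unipotent element of $\SL_2(\OO)$ is conjugate to some $\tau_b$.

\begin{thm}[\cite{Se}]\label{serre}
Let $F$ be a real quadratic field of class number $1$ and let $\fa\ne0$ be an ideal of $\OO$. Then $\Ga(\fa)$ is generated by the elements $g\tau_bg^{-1}$ with $g\in\SL_2(\OO)$ and $b\in\fa$.
\end{thm}

The next result is known (cf.\ \cite{Sa}). We include the short argument.

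\begin{prop}\label{pi1}
If $\Ga$ is torsion free, then $\pi_1(Y)$ is the quotient of $\Ga$ by the subgroup generated by its unipotent elements.
\end{prop}

\begin{proof}
We have $\pi_1(Y\setminus D)=\Ga$. The map $\Ga\to\pi_1(Y)$ is onto, and its kernel is normally generated by small loops around the components of $D$. Consider a cusp of type $(M,V)$. In Hirzebruch's resolution these loops and their conjugates under $V$ are the translations by the lattice points on the boundary of the convex hull of the totally positive elements of $M$. Two consecutive such points form a basis of $M$. So the kernel is normally generated by the translation groups of the cusps. Every unipotent element of $\Ga$ is conjugate into one of these groups.
\end{proof}

The following criterion applies to all our examples.

\begin{prop}\label{minimal}
Assume that $\Ga$ is torsion free and that
\[
v(\Ga)=4,\qquad K_Y^2+e(Y)=12,\qquad K_Y^2\ge4,\qquad \pi_1(Y)\ne1 .
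\]
Then $Y$ is a minimal surface of general type with $p_g=0$.
\end{prop}

\begin{proof}
Noether's formula gives $\chi(Y)=1$, so $p_g(Y)=q(Y)=0$. Since $Y$ is regular and not simply connected, it is not ruled. As $K^2_Y>0$, it is of general type.

Let $E$ be a $-1$-curve of $Y$. It is not a component of $D$, since $K_YE<0$. By Liouville's theorem there is no nonconstant map from $\mathbb C^*$ to $\Ga\backslash\HH^2$. Hence $E$ meets $D$ in at least three points, and $LE=DE-1\ge2$.

Suppose that $Y$ is not minimal, and let $A$ be the pull-back of the canonical class of its minimal model. Then $A$ is nef, $A^2\ge5$, and $K_Y-A$ is an effective divisor containing a $-1$-curve. Since $L$ is nef and $K_YL=L^2=8$, we get $0\le AL\le6$. The index theorem gives $(AL)^2\ge A^2L^2\ge40$, a contradiction.
\end{proof}

\section{The classification}

Our main result is the following; its proof is completed in \S\ref{secproof}.

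\begin{thm}\label{main}
Let $\Ga$ be a subgroup of finite index of a Hilbert modular group, and assume that $Y=Y_\Ga$ has $p_g=0$. Then $K_Y^2\le6$. Equality holds if and only if $Y$ is isomorphic to one of the following:
\begin{enumerate}
\item the surface of type A (cf.\ \S\ref{ssecA}), which has $\pi_1\iso\Z_{29}$;
\item the surface of type B (cf.\ \S\ref{ssecB}), which has $\pi_1\iso\SL_2(\F_3)\times\Z_5$.
\end{enumerate}
Both surfaces are minimal of general type.
\end{thm}

In this section we construct the two surfaces, together with three others. We denote by $\Ga_0(\fn)\subset\PSL_2(\OO)$ the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\in\fn$, and by $Y_0(\fn)$ the corresponding surface.

Let $F$ be $\Q(\sqrt5)$ or $\Q(\sqrt2)$ and let $\fn$ be square free. Then $\Ga_0(\fn)$ has index $\prod_{\fp\mid\fn}(N\fp+1)$. It has one cusp for each divisor $\fd$ of $\fn$, of type $(\fd,\OO^{*2})$. Since $\fd$ has a totally positive generator, every cusp has the same cycle as the cusp of $\PSL_2(\OO)$.

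\begin{lem}\label{gamma0}
Let $F$ and $\fn$ be as above.
\begin{enumerate}
\item Suppose that $\Ga_0(\fn)$ has an element of prime order $r$. Then $r\in\{2,3,5\}$, and $r=5$ only if $F=\Q(\sqrt5)$. For every prime $\fp\mid\fn$ not dividing $r$, the number $N\fp-1$ is divisible by $r$, and by $4$ if $r=2$.
\item If $\Ga_0(\fn)$ is torsion free, the entry $a$ induces an isomorphism $\pi_1(Y_0(\fn))\iso(\OO/\fn)^*/\{\pm1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Set $m=4$ if $r=2$ and $m=r$ otherwise. The element lifts to a matrix of order $m$ whose trace is $\zeta+\zeta^{-1}\in F$, with $\zeta$ a primitive $m$-th root of 1. This gives the possible values of $r$. Modulo $\fp$ the matrix is triangular, so its eigenvalues lie in $\OO/\fp$. They are roots of the $m$-th cyclotomic polynomial, hence $m$ divides $N\fp-1$.

(2) Let $\Ga_1\subset\SL_2(\OO)$ be defined by $c\equiv0$ and $a\equiv d\equiv1\pmod\fn$. Since $\fn$ is square free, every unipotent matrix with $c\in\fn$ lies in $\Ga_1$. Conversely, $\Ga_1$ is generated by $\Ga(\fn)$ and by the $\tau_b$ with $b\in\OO$. So it is generated by unipotent elements, by Theorem~\ref{serre}. The claim follows from Proposition~\ref{pi1}.
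\end{proof}

\subsection{The surface of type A}\label{ssecA}
Here $F=\Q(\sqrt5)$ and $Y=Y_0(\fp)$, where $\fp=(8+\sqrt5)$ has norm 59.

Since 58 is not divisible by 3, 4 or 5, the group $\Ga_0(\fp)$ is torsion free. It has index 60, so $v=4$, and it has two cusps with cycle $(3)$. Proposition~\ref{chern} gives
\[
K_Y^2=8-2=6,\qquad e(Y)=4+2=6 .
\]
By Lemma~\ref{gamma0} we have $\pi_1(Y)\iso\F_{59}^*/\{\pm1\}\iso\Z_{29}$. By Proposition~\ref{minimal}, $Y$ is minimal of general type with $p_g=0$.

\subsection{The surface of type B}\label{ssecB}
Again $F=\Q(\sqrt5)$, and now $\fp=(4+\sqrt5)$, which has norm 11. The subgroups of index 5 of $\SL_2(\F_5)$ form one conjugacy class and are isomorphic to $\SL_2(\F_3)$. Fix one of them, $T$. Let $\Ga\subset\Ga_0(\fp)$ be the subgroup of the elements whose reduction modulo $\sqrt5$ lies in $T$, and set $Y=Y_\Ga$. The index of $\Ga$ in $\PSL_2(\OO)$ is $12\cdot5=60$, so $v=4$.

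By Lemma~\ref{gamma0}, $\Ga$ has no elements of order 2 or 3. Let $\ga\in\SL_2(\OO)$ have order 5. Then
\[
\det(\ga-1)=2-\tr\ga=(5\pm\sqrt5)/2
\]
is not divisible by 5, so $\ga\not\equiv1\pmod{\sqrt5}$. The reduction of $\ga$ therefore has order 5 and does not lie in $T$, which has order 24. Thus $\Ga$ is torsion free.

At each of the two cusps of $\Ga_0(\fp)$, the translations map onto a subgroup of order 5 of $\SL_2(\F_5)$. Such a subgroup permutes the five cosets of $T$ simply transitively. It follows that $\Ga$ has exactly two cusps, of types $(\sqrt5\,\OO,\langle\epsi^2\rangle)$ and $(\sqrt5\,\fp,\langle\epsi^2\rangle)$. Both have cycle $(3)$, so again $K^2_Y=e(Y)=6$.

Let $B\subset\SL_2(\F_{11})$ be the upper triangular subgroup and $U\subset B$ its unipotent subgroup. The preimage $\widetilde\Ga$ of $\Ga$ in $\SL_2(\OO)$ contains $\Ga(\sqrt5\,\fp)$, with quotient $B\times T$. By Theorem~\ref{serre}, the group generated by the unipotent elements of $\widetilde\Ga$ contains $\Ga(\sqrt5\,\fp)$. Its image in $B\times T$ is contained in $U\times1$, because $T$ has no element of order 5. The image equals $U\times 1$, as one sees from the $\tau_b$ with $b\in\sqrt5\,\OO$. Hence
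\[
\pi_1(Y)\iso(\F_{11}^*\times T)/\{\pm1\}\iso\Z_5\times\SL_2(\F_3).
\]
By Proposition~\ref{minimal}, $Y$ is minimal of general type with $p_g=0$.

\begin{rem}\label{conj}\rm
Exchanging the two factors of $\HH^2$ identifies $Y_\Ga$ with the surface of the Galois conjugate group. So in both constructions one may replace $\fp$ by the other prime of the same norm without changing the surface.
\end{rem}

\subsection{Three further surfaces}\label{ssecC}
The first two of these are needed in \S4.

\begin{prop}\label{four}
Let either $F=\Q(\sqrt2)$ and $\fn=(5+\sqrt2)$, or $F=\Q(\sqrt5)$ and $\fn=(2)(4+\sqrt5)$. Then $\Ga_0(\fn)$ is torsion free and $Y_0(\fn)$ is a minimal surface of general type with $p_g=0$ and $K^2=4$. Its fundamental group is $\Z_{11}$ in the first case and $\Z_{15}$ in the second.
\end{prop}

\begin{proof}
In the first case $\fn$ is a prime of norm 23, and 22 is not divisible by 3 or 4. The index is 24, so $v=4$, and there are two cusps with cycle $(4,2)$.

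In the second case the prime of norm 11 excludes elements of order 2 and 3, and the prime $(2)$, of norm 4, excludes elements of order 5. The index is $5\cdot 12=60$, so $v=4$, and there are four cusps with cycle $(3)$.

In both cases $K^2=4$ and $e=8$. Now apply Lemma~\ref{gamma0} and Proposition~\ref{minimal}.
\end{proof}

\begin{prop}\label{five}
Let $F=\Q(\sqrt3)$ and $\fp=(2+3\sqrt3)$. Let $\Ga\subset\PGL_2^+(F)$ be the image of the group $\widetilde\Ga$ of matrices in $\GL_2(\OO)$ with totally positive determinant and $c\in\fp$. Then $Y_\Ga$ is a minimal surface of general type with $p_g=0$, $K^2=5$ and $\pi_1\iso\Z_{22}$.
\end{prop}

\begin{proof}
The units of $\OO$ are $\pm u^k$, where $u=2+\sqrt3$ is totally positive. Hence $\PSL_2(\OO)$ has index 2 in the Hilbert modular group of $\OO\oplus\OO$. Since $N\fp=23$, we get $v(\Ga)=24\cdot\frac16=4$.

An element $\ga\in\Ga$ of prime order has order 2 or 3. If the order is 3, then $(\tr\ga)^2=\det\ga$, so $a/d$ is a primitive cube root of 1 in $\F_{23}$, which is impossible. If the order is 2, then $\tr\ga=0$ and $\det\ga\equiv-a^2$ is a nonsquare modulo $\fp$. But $\det\ga$ is a power of $u=(1+\sqrt3)^2/2$, and $2\equiv5^2$ is a square modulo 23. So $\Ga$ is torsion free.

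The two cusps have types $(\OO,\langle u\rangle)$ and $(\fp,\langle u\rangle)$. The generator of $\fp$ has negative norm, as does $1+\sqrt3$, so the cycles are $(4)$ and $(3,2)$. Hence $K^2=8-3=5$ and $e=4+3=7$.

As in Lemma~\ref{gamma0}, the unipotent elements of $\widetilde\Ga$ generate the kernel of the surjection
\[
\widetilde\Ga\to\F_{23}^*\times\langle u\rangle,\qquad\ga\mapsto(a\bmod\fp,\ \det\ga).
\]
The scalars map to the subgroup generated by $(-1,1)$ and $(u\bmod \fp,u^2)$. The quotient by this subgroup is abelian of order 22. We conclude by Propositions~\ref{pi1} and~\ref{minimal}.
\end{proof}

\section{Rational curves and simply connected quotients}

\subsection{Rational curves}
We bound the degree of a curve by means of the two foliations $dz_i=0$, a standard device (cf.\ \cite{RT}). For the surfaces of type A and B this bound combines with the index theorem to give a complete answer.

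\begin{thm}\label{curves}
Let $Y$ be the surface of type A or B. The only rational curves on $Y$, smooth or singular, are the two nodal curves $D_1$, $D_2$ that resolve the cusps. In particular $K_Y$ is ample.
\end{thm}

\begin{proof}
Suppose that $C\ne D_1,D_2$ is a rational curve, and let $\nu\colon\pp^1\to Y$ be its normalization. Let $\Sigma$ be the set $\nu^{-1}(D)$, and put
\[
l=LC,\qquad\delta_i=D_iC,\qquad\delta=\delta_1+\delta_2 .
\]
Then $l\ge0$ and $\#\Sigma\le\delta$.

We claim that the maps $\nu^*L_i\to\Omega^1_{\pp^1}(\log\Sigma)$ are nonzero. Assume for instance that the first one vanishes. Then the universal cover of $\pp^1\setminus\Sigma$ maps into $\{z_1\}\times\HH$ for some $z_1\in\HH$. So $\pp^1\setminus\Sigma$ has a nonconstant map to $\Ga_{z_1}\backslash\HH$, where $\Ga_{z_1}\subset\Ga$ is the stabilizer of $z_1$. The group $\Ga_{z_1}$ is abelian, since it embeds in the stabilizer of $z_1$ in $\PSL_2(\mathbb R)$, and it acts freely and discontinuously on the second factor. Hence $\Ga_{z_1}\backslash\HH$ is a disc, a punctured disc or an annulus. This is impossible, because bounded holomorphic functions on $\pp^1\setminus\Sigma$ are constant.

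The claim gives $L_iC\le\#\Sigma-2$. Since $L=L_1+L_2$, we obtain
\begin{equation}\label{schwarz}
\delta\ge\frac l2+2 .
\end{equation}
The classes $L$, $D_1$, $D_2$ are pairwise orthogonal, with $L^2=8$ and $D_i^2=-1$. By the index theorem and \eqref{schwarz},
\[
C^2\le\frac{l^2}8-\delta_1^2-\delta_2^2\le\frac{l^2}8-\frac{\delta^2}2\le-l-2 .
\]
On the other hand adjunction gives $C^2\ge-2-K_YC=-2-l+\delta$. Since $\delta>0$, this is a contradiction.

In particular $Y$ has no $-2$-curves, so $K_Y$ is ample.
\end{proof}

\subsection{Simply connected quotients}
Let $F$ be $\Q(\sqrt5)$ or $\Q(\sqrt2)$, and let $\fn=(\mu)$ be square free with $t$ prime factors, where $\mu$ is totally positive. The Atkin--Lehner involutions form a group $W\iso\Z_2^t$. They are represented by elements of $\PGL_2^+(F)$ that normalize $\Ga_0(\fn)$, and they permute the $2^t$ cusps simply transitively. One of them is the Fricke involution $w=\left(\begin{smallmatrix}0&-1\\ \mu&0\end{smallmatrix}\right)$. The action of $W$ extends to $Y_0(\fn)$.

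\begin{thm}\label{simply}
In each of the following cases, $Y_0(\fn)/W$ has only nodes as singularities. Its minimal resolution $S$ is a simply connected minimal surface of general type with $p_g=0$.
\[
\begin{array}{c|c|c|c}
F&\fn&K_S^2&\text{\rm number of nodes}\\ \hline
\Q(\sqrt5)&(8+\sqrt5)&3&4\\
\Q(\sqrt2)&(5+\sqrt2)&2&4\\
\Q(\sqrt5)&(2)(4+\sqrt5)&1&6
\end{array}
\]
\end{thm}

\begin{proof}
Set $Y=Y_0(\fn)$. By \S\ref{ssecA} and Proposition~\ref{four}, $Y$ is minimal of general type with $p_g=0$. It has $K_Y^2=6,4,4$ respectively, and $\pi_1(Y)$ is cyclic of odd order.

Let $1\ne\sigma\in W$. Since $\sigma$ fixes no cusp, it has no fixed point on $D$. A nontrivial element of $\PGL_2^+(F)$ acts nontrivially on both factors of $\HH^2$, so the fixed points of $\sigma$ are isolated. By the holomorphic Lefschetz formula there are exactly four of them. No point is fixed by a subgroup $\Z_2^2$, since such a group would contain a reflection of the tangent plane.

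Thus $Y/W$ has 4 nodes if $t=1$, and $12/2=6$ nodes if $t=2$. The map $Y\to Y/W$ is \'etale in codimension 1. So $K_{Y/W}$ is nef, with self-intersection $K_Y^2/2^t$. Hence $S$ is minimal of general type, it has the stated $K^2_S$, and $p_g(S)=0$.

Resolving nodes does not change the fundamental group. Let $\widetilde Y$ be the universal cover of $Y$ and let $G$ be the group of all the lifts to $\widetilde Y$ of the elements of $W$. By Armstrong's theorem \cite{Ar}, we have $\pi_1(Y/W)=G/G_0$, where $G_0$ is the normal subgroup generated by the elements with a fixed point.

Every element of $W$ has a fixed point, so $G_0$ maps onto $W$. In particular $G_0$ contains a lift $\widetilde w$ of $w$. Conjugation by $w$ exchanges the diagonal entries of a matrix in $\Ga_0(\fn)$, and these are inverse to each other modulo $\fn$. By Lemma~\ref{gamma0}, $\widetilde w$ therefore acts on the abelian group $\pi_1(Y)$ by inversion. So $G_0$ contains the commutator $[g,\widetilde w]=g^2$ for every $g\in\pi_1(Y)$. As $\pi_1(Y)$ has odd order, it follows that $G_0=G$.
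\end{proof}

\section{Proof of the classification}\label{secproof}

In view of \S3, it remains to prove that if $p_g(Y)=0$ and $K_Y^2\ge6$, then $Y$ is of type A or B. We make these two assumptions throughout the section.

\begin{lem}\label{budget}
The group $\Ga$ is torsion free, and one of the following holds:
\[
\begin{array}{c|c|c|c|c|c}
&\text{\rm cusps}&K_Y^2&v(\Ga)&F&[\PSL_2(\OO):\Ga]\\ \hline
1)&(3)&7&4&\Q(\sqrt5)&60\\
2)&(3,3)&6&4&\Q(\sqrt5)&60\\
3)&(4,2)&6&4&\Q(\sqrt2)&24\\
4)&(6)&6&5&\Q(\sqrt2)&30\\
5)&(3)\text{\rm\ and }(3)&6&4&\Q(\sqrt5)&60
\end{array}
\]
Here $\Ga$ has been conjugated into $\PSL_2(\OO)$.
\end{lem}

\begin{proof}
Since $p_g=q=0$, we have $e(Y)=12-K_Y^2$. Computing $2e(Y)-K_Y^2$ by Proposition~\ref{chern}, we find
\begin{equation}\label{cost}
24-3K_Y^2=\sum_{\rm cusps}\sum_ib_i+\sum_P\Big(2\ell_P+2-\frac2{n_P}-k_P^2\Big).
\end{equation}
A cusp contributes at least 3, with equality only for the cycle $(3)$. An elliptic point contributes at least 3, with equality only for a node. There is at least one cusp, so the left hand side of \eqref{cost} is 3 or 6.

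By \eqref{trace}, the cycles $(3)$, $(3,3)$, $(4,2)$, $(6)$ correspond to units of trace $3,7,6,6$. This determines $F$ in each case.

Suppose that there is an elliptic point. Then the singularities are one node and one cusp $(3)$, and $e(Y)=6$. Hence $F=\Q(\sqrt5)$ and $v(\Ga)=6-1-\frac32=\frac72$. This is impossible, since $v(\Ga)$ is an integral multiple of $\frac1{15}$.

So $\Ga$ is torsion free, and \eqref{cost} leaves the five configurations in the table. The value of $v(\Ga)$ follows from the formula for $e(Y)$, and it determines the index.
\end{proof}

The group $\PSL_2(\OO)$ has one cusp, of type $(\OO,\OO^{*2})$. Move each cusp of $\Ga$ to $\infty$ by an element of $\PSL_2(\OO)$, so that its type $(M,V)$ has $M\subset\OO$. Splitting the cosets of $\Ga$ into orbits under the stabilizer of $\infty$ gives
\begin{equation}\label{index}
[\PSL_2(\OO):\Ga]=\sum_{\rm cusps}[\OO:M]\,[\OO^{*2}:V].
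\end{equation}

\medskip\noindent{\bf Cases 1)--4)} We show that these cases do not occur.

There is a single cusp. A generator $\eta$ of $V$ is $\epsi^2$, $\epsi^4$, $3+2\sqrt2$, $3+2\sqrt2$ respectively. By \eqref{index}, $[\OO:M]$ is $60,30,24,30$ respectively.

Let $p=2$ in case 2) and $p=3$ in the other cases. Then $p$ divides $[\OO:M]$ exactly once. The $p$-part of $\OO/M$ is thus a group of order $p$ on which $\eta$ acts, and so $x^2-(\tr\eta)x+1$ has a root modulo $p$. But this polynomial reduces to $x^2+x+1$ modulo 2 in case 2), and to $x^2+1$ modulo 3 in the other cases. Neither has a root.

\medskip\noindent{\bf Case 5)} We show that this case gives the surfaces of type A and B.

At both cusps $V$ is generated by $\epsi^2$. Since $\Z[\epsi^2]=\OO$, the two lattices are ideals $\fa_1$, $\fa_2$. By \eqref{index} we have $N\fa_1+N\fa_2=60$. The norms of the nonzero ideals of $\OO$ that are smaller than 60 are
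\[
1,4,5,9,11,16,19,20,25,29,31,36,41,44,45,49,55,59 .
\]
So we may assume that $(N\fa_1,N\fa_2)$ is one of
\begin{equation}\label{pairs}
(1,59),\ (5,55),\ (16,44),\ (11,49),\ (19,41),\ (29,31).
\end{equation}
In each case there is a prime $\fp$ that divides $\fa_2$ exactly once and does not divide $\fa_1$. Its norm $s$ is $59,11,11,49,41,31$ respectively.

Let $\widetilde\Ga\subset\SL_2(\OO)$ be the preimage of $\Ga$ and let $\fa=\fa_1\cap\fa_2$. For every $g\in\SL_2(\OO)$, the set of $b$ with $g\tau_bg^{-1}\in\widetilde\Ga$ is $\fa_1$ or $\fa_2$. Hence $\widetilde\Ga\supset\Ga(\fa)$ by Theorem~\ref{serre}. (This is the analogue of Wohlfahrt's description of the level \cite{Wo}.) Let $H$ be the image of $\widetilde\Ga$ in
\[
\SL_2(\OO/\fa)=\SL_2(\F_s)\times\SL_2(\OO/\fa\fp^{-1}),
\]
and let $H_\fp$ be its intersection with the first factor.

Since $\fa\fp^{-1}\subset\fa_1$, the group $H_\fp$ contains a unipotent subgroup $U$ of order $s$. Since $\fa\fp^{-1}\not\subset\fa_2$, it is a proper subgroup of $\SL_2(\F_s)$. Two distinct unipotent subgroups of order $s$ generate $\SL_2(\F_s)$, so $U$ is the only one contained in $H_\fp$. Therefore $H$ normalizes $U$, and after a conjugation we have $\Ga\subset\Ga_0(\fp)$. In particular $s+1$ divides 60. This excludes the last three pairs in \eqref{pairs}.

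If $s=59$, then $\Ga=\Ga_0(\fp)$, and $Y$ is of type A by Remark~\ref{conj}.

If $s=11$, then $\Ga$ has index 5 in $\Ga_0(\fp)$. Both groups have two cusps, so exactly one cusp of $\Ga$ lies over each cusp of $\Ga_0(\fp)$. Its lattice has index 5 in $\OO$ or in $\fp$. Thus $\fa_1=(\sqrt5)$ and $\fa_2=\sqrt5\,\fp$. So $H$ is a subgroup of index 5 of $B\times\SL_2(\F_5)$ that contains $U\times1$, where $B$ is the normalizer of $U$ in $\SL_2(\F_{11})$.

Let $H'$ be the projection of $H$ to $\SL_2(\F_5)$, and suppose that $H'=\SL_2(\F_5)$. This group is perfect and $B/U$ is abelian, so by taking commutators we find that $H$ contains $1\times\SL_2(\F_5)$. Then $\widetilde\Ga$ contains $g\tau_bg^{-1}$ for all $g$ and all $b\in\fp$, which contradicts $\fa_1=(\sqrt5)$.

Hence $H'$ is a proper subgroup, and its index is at most 5 because $H\subset B\times H'$. The group $\SL_2(\F_5)$ has no proper subgroup of index less than 5. So $H'$ has index 5 and $H=B\times H'$. Since $\Ga_0(\fp)$ maps onto $\PSL_2(\F_5)$, a further conjugation gives $H'=T$. By Remark~\ref{conj}, $Y$ is of type B. This completes the proof of Theorem~\ref{main}.\qed

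\end{document}
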